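\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\bs}{bs}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Powi}{\mathfrak{P}_{\mathrm{inj}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
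\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Undefinable classes of spectra]{From chains of specializations to\\ undefinable classes of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{monadic sentence} about a topological space may quantify over
arbitrary subsets, in infinite blocks, and may use infinite conjunctions and
cardinality predicates. We prove the following results on the spectrum
problems for rings and for MV-algebras.
\begin{itemize}
\item No monadic sentence characterizes the real spectra of commutative rings.
The same holds for every class lying between the real spectra and their
subspaces.
\item A convergent sequence whose limit is replaced by the spectrum of a chain~$C$
is the spectrum of an MV-algebra iff $C$ embeds into $\Pow(\omega)/\fin$. This
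gives an explicit space, with $\aleph_2$ points, for which the MV-spectrum
Problem is independent of ZFC.
\item The Stone duals of the spectra of \emph{semisimple} MV-algebras form an
anti-elementary class, already in Krull dimension one. This answers a question
of Wehrung and a problem of Plo\v{s}\v{c}ica and Wehrung.
\end{itemize}
The three proofs share one principle. An inequality that holds at a point of a
spectrum spreads to a neighborhood, and that neighborhood may have room for
only a bounded number of behaviors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Which topological spaces are real spectra of commutative unital rings? Which
are prime spectra of MV-algebras or, equivalently, of Abelian $\ell$-groups with
order-unit? The second question is the \emph{MV-spectrum Problem} of Mundici
\cite[Problem~2]{Mund11}. Its Archimedean form goes back to Mart\'{\i}nez
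\cite[Question~II]{Mart}. In both cases the spaces are spectral and completely
normal, and for second countable spaces these conditions are sufficient
(Wehrung \cite{MV1,RAlg}). Plo\v{s}\v{c}ica and Wehrung~\cite{PW} solved the
MV-spectrum Problem for spaces with at most~$\aleph_1$ compact open sets.

For spaces of arbitrary size, the main known results say that there is no
description of a given logical form. Extending an example of Delzell and
Madden~\cite{DM}, Mellor and Tressl~\cite{MT} proved that the lattices of compact
open sets of real spectra cannot be axiomatized in~$\scL_{\infty\lambda}$, for
any~$\lambda$. Wehrung proved the same for MV-spectra in~\cite{NonElt}, and showed
in~\cite{AccProj} that neither class of lattices is defined by a universal
second-order sentence over~$\scL_{\infty\infty}$.

These theorems concern the lattice of compact open sets. A topological
characterization, however, would be free to speak of all open sets, of
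connected sets, of dense sets, of discrete subspaces, and to alternate such
quantifiers at will. The following language allows all of this.

\begin{definition}\label{D:Monadic}
The variables of a \emph{monadic formula} range over all subsets of a
topological space. The atomic formulas are
\[
x\subseteq y,\qquad x\text{ is open},\qquad x\text{ is compact open},\qquad
\card x\geq\theta,
\]
where $\theta$ is any infinite cardinal. Monadic formulas are closed under
negation, under conjunction of any set of formulas, and under existential
quantification over any set of variables.
\end{definition}

Every $\scL_{\infty\infty}$ sentence about the lattice of compact open sets
translates into a monadic sentence. Our results are the following.
\begin{enumerate}[\upshape(1)]
\item (Theorem~\ref{T:Real}) \emph{For every set of monadic sentences there are
two completely normal spectral spaces that agree on all those sentences, of
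which the first is a real spectrum and the second is not even a subspace of a
real spectrum.}

\item (Theorem~\ref{T:Chain} and Corollary~\ref{C:Indep}) \emph{For every
chain~$C$, a certain lattice $D(\omega,C)$ is dual to an MV-spectrum iff $C$
embeds into $\Pow(\omega)/\fin$. For $C=\omega_2$ this is independent of ZFC, and
also of ZFC${}+\neg$CH.}

\item (Theorem~\ref{T:Semi}) \emph{For every regular $\lambda\geq2^{\aleph_0}$
there are $\scL_{\infty\lambda}$-equivalent bounded distributive lattices of
Krull dimension one, of which the first is dual to the spectrum of a semisimple
MV-algebra and the second is dual to no MV-spectrum.}
\end{enumerate}

Result~(1) is a negative solution of the real spectrum problem in the language
of topology itself. Result~(2) shows that being an MV-spectrum is not absolute
under ccc forcing. Result~(3) settles the question raised after Corollary~12.9
of~\cite{NonElt} and restated as Problem~9.1 of~\cite{PW}. It also gives a short
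proof of the negative solution of the MV-spectrum Problem obtained
in \cite[Corollary~12.10]{NonElt}.

The results for MV-algebras fall short of the one for rings. We have not been
able to prove the analogue of~(1) for MV-spectra, except for finitary sentences
(Remark~\ref{R:Finitary}). The conjecture of Lenzi and Di~Nola~\cite{LD}, that
the dual \emph{lattices} have a monadic axiomatization, also remains open.

Several ingredients are borrowed. Section~\ref{S:Wedge} is an instance of the
composition method of Feferman and Vaught~\cite{FV} and Shelah~\cite{Sh}. Using
that method to exclude a monadic description of a representable class is an
idea applied to matroids by Mayhew, Newman, and Whittle~\cite{MNW}. A
non-representable lattice of size $(2^{\aleph_0})^+$ with countably based
differences is due to Plo\v{s}\v{c}ica~\cite{Plo}; the point of
Section~\ref{S:Chain} is the exact criterion. The lattices of
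Section~\ref{S:Semi} are relatives of the condensates of Gillibert and
Wehrung~\cite{Larder} and of~\cite{NonElt}, with Boolean powers in place of
products. Our use of a well-ordering there parallels the Uniformization and
Boosting Lemmas of~\cite{NonElt}.

\section{Notation and terminology}\label{S:Basic}

\subsection{Set theory}
We put $\fc=2^{\aleph_0}$. A set is \emph{$\lambda$-small} if its cardinality is
less than~$\lambda$. ``Almost all'' means all but finitely many. We write
$A\subset^*B$ if $A\setminus B$ is finite and $B\setminus A$ is infinite. A
chain~$C$ \emph{embeds into $\Pow(\omega)/\fin$} if there are subsets~$A_c$ of a
countable set, for $c\in C$, such that $c<d$ implies $A_c\subset^*A_d$.

\subsection{Spectral spaces}
Compact spaces are not assumed to be Hausdorff. A point~$y$ is a
\emph{specialization} of a point~$x$ if it lies in the closure of~$\{x\}$; then
every open set containing~$y$ contains~$x$. A space is \emph{spectral} if it is
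compact and sober and its compact open sets form a basis closed under binary
intersections. It is \emph{completely normal} if the specializations of each
point form a chain. The \emph{Krull dimension} of a bounded distributive lattice
is the supremum of the lengths of its finite chains of prime ideals.

The \emph{wedge sum} $Y\vee S$ of two pointed spaces is their disjoint union with
the base points identified, under the quotient topology. Both~$Y$ and~$S$ are
retracts of $Y\vee S$, and we regard them as subspaces.

\subsection{Lattice-ordered groups}\label{Su:lgrp}
All $\ell$-groups are Abelian; our reference is~\cite{BKW}. The lattice of
principal $\ell$-ideals of~$G$ is denoted by~$\Idc G$. By Mundici's
equivalence~\cite{Mund86}, MV-algebras correspond to $\ell$-groups with
order-unit, semisimple ones correspond to Archimedean ones, and the MV-spectra
are exactly the Stone duals of the lattices~$\Idc G$ with~$G$ unital.

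A \emph{representation} of a bounded distributive lattice~$D$ consists of an
$\ell$-group~$G$ with order-unit~$u$ and a surjection $s\colon G\to D$ such that
\[
s(g)\leq s(h)\quad\Longleftrightarrow\quad
|g|\leq m|h|\text{ for some positive integer }m.
\]
It amounts to an isomorphism $\Idc G\cong D$. The map~$s$ preserves binary joins
and meets of positive elements, $s(0)=0$, $s(u)=1$, and $s(g+h)=s(g)\vee s(h)$ for
$g,h\geq0$. For a rational $q=k/m$ with $m>0$, we write $s\bigl((g-qu)^+\bigr)$ for
$s\bigl((mg-ku)^+\bigr)$.

If $P$ is a maximal ideal of~$D$, then $s^{-1}[P]$ is a maximal $\ell$-ideal
of~$G$. By H\"older's Theorem it is the kernel of a unique $\ell$-homomorphism
$G\to\RR$ sending~$u$ to~$1$. We call the image of~$g$ its \emph{value at~$P$}.
Note that for any complemented atom~$a$ of~$D$, the ideal
$\{x\in D\mid x\wedge a=0\}$ is maximal.

\subsection{Real spectra}\label{Su:Sper}
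Rings are commutative and unital. We use the following standard facts
(see \cite[Ch.~7]{BCR}). The points of the real spectrum $\Sper B$ are the prime
cones of~$B$. A point~$z$ has a support $\supp z$, and each $f\in B$ has a
value~$f(z)$ in the totally ordered domain $B/\supp z$. The sets $\{f>0\}$ form
a subbasis of a completely normal spectral topology. A point~$z'$ is a
specialization of~$z$ iff $z\subseteq z'$, and if moreover $z\neq z'$, then
$\supp z\subsetneq\supp z'$.

If~$R$ is a real closed field, then each $r\in R$ defines a closed point of
$\Sper R[t]$. For $\eps>0$ in~$R$, the set
\[
I_\eps=\{t^2\leq\eps^2\}\subseteq\Sper R[t]
\]
is compact and connected. Every neighborhood of the point~$0$ contains
some~$I_\eps$.

We denote by~$B^\sharp$ the set of all functions on $\Sper B$ that are finite
suprema of finite infima of elements of~$B$, computed pointwise. It is an
$\ell$-group, it is closed under multiplication by squares of elements of~$B$,
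and the set $\{F>0\}$ is open for every $F\in B^\sharp$.

\section{Wedge sums and monadic sentences}\label{S:Wedge}

In this section we show that, as far as a given set of monadic sentences is
concerned, a summand of a wedge can behave in only a set of different ways.

\begin{lemma}\label{L:Trace}
A subset~$W$ of $Y\vee S$ is open \textup{(}resp., compact open\textup{)} iff
its traces on~$Y$ and on~$S$ are both open \textup{(}resp., compact
open\textup{)}.
\end{lemma}

\begin{proof}
The statement about open sets is the definition of the topology. Let~$W$ be
open. If both traces are compact, then so is~$W$. Conversely, let~$W$ be compact.
If~$W$ contains the base point, then each trace is a retract of~$W$. Otherwise
the traces form a partition of~$W$ into two open sets. In both cases they are
compact.
\end{proof}

\begin{lemma}[Composition Lemma]\label{L:Comp}
For every set~$\Sigma$ of monadic sentences there are a set~$T$ and an
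assignment $S\mapsto\tau(S)\in T$, defined on all pointed spaces, with the
following property. If $\tau(S)=\tau(S')$, then for every pointed space~$Y$, the
spaces $Y\vee S$ and $Y\vee S'$ satisfy the same members of~$\Sigma$.
\end{lemma}

\begin{proof}
Let~$\cV$ be the set of all variables occurring in~$\Sigma$. For an assignment
$a\colon\cV\to\Pow(S)$, let $\bs(a)$ be the set of those $x\in\cV$ for which~$a(x)$
contains the base point. By taking traces, we identify the assignments in
$Y\vee S$ with the pairs $(b,a)$ of assignments in~$Y$ and in~$S$ such that
$\bs(b)=\bs(a)$.

For each formula~$\varphi$ with variables in~$\cV$, we define inductively a
set~$T_\varphi$ and elements $\tau_\varphi(S,a)\in T_\varphi$.
\begin{itemize}
\item If~$\varphi$ is atomic, then $T_\varphi=\{0,1\}$, and $\tau_\varphi(S,a)$ is the
truth value of~$\varphi$ in~$S$ under~$a$.
\item If $\varphi=\neg\psi$, then $T_\varphi=T_\psi$ and $\tau_\varphi=\tau_\psi$.
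\item If $\varphi=\bigwedge_i\psi_i$, then $T_\varphi=\prod_iT_{\psi_i}$ and
$\tau_\varphi=(\tau_{\psi_i})_i$.
\item If $\varphi=(\exists W)\psi$ with $W\subseteq\cV$, then
$T_\varphi=\Pow(\Pow(\cV)\times T_\psi)$, and $\tau_\varphi(S,a)$ is the set of all pairs
$(\bs(a_1),\tau_\psi(S,a_1))$ where~$a_1$ agrees with~$a$ outside~$W$.
\end{itemize}
We prove by induction on~$\varphi$ that if $\tau_\varphi(S,a)=\tau_\varphi(S',a')$
and $\bs(b)=\bs(a)=\bs(a')$, then
\[
Y\vee S\models\varphi[b,a]\quad\Longleftrightarrow\quad
Y\vee S'\models\varphi[b,a'].
\]
By Lemma~\ref{L:Trace}, an atomic formula of one of the first three kinds holds
in a wedge iff it holds in both summands. The formula $\card x\geq\theta$ holds in
a wedge iff it holds in at least one summand. This settles the atomic case.
Negations and conjunctions are immediate.

Let $(b_1,a_1)$ witness $(\exists W)\psi$ in $Y\vee S$ under $(b,a)$. By
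assumption, there is an assignment~$a'_1$ in~$S'$, agreeing with~$a'$
outside~$W$, such that $\bs(a'_1)=\bs(a_1)$ and
$\tau_\psi(S',a'_1)=\tau_\psi(S,a_1)$. By the induction hypothesis, $(b_1,a'_1)$ is a
witness in $Y\vee S'$. The converse is symmetric.

It remains to put $T=\prod_{\sigma\in\Sigma}T_\sigma$ and
$\tau(S)=(\tau_\sigma(S,a_0))_{\sigma\in\Sigma}$, where~$a_0$ sends every variable to
the empty set.
\end{proof}

The next lemma ensures that our counterexamples do not fail to be spectra for
a trivial reason.

\begin{lemma}\label{L:Spectral}
Let~$Y$ and~$S$ be pointed, completely normal, spectral spaces. Suppose that
the base point is closed in~$Y$ and dense in~$S$. Then $Y\vee S$ is a completely
normal spectral space.
\end{lemma}

\begin{proof}
The wedge is compact. By Lemma~\ref{L:Trace}, its compact open sets form a basis
closed under binary intersections. It is the disjoint union of the closed
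subspace~$S$ and the open subspace $Y\setminus\{o\}$, where~$o$ is the base
point. Both subspaces are sober. An irreducible closed set either lies in~$S$ or
is the closure of its trace on $Y\setminus\{o\}$, so the wedge is sober. The
specializations of a point of~$Y$ are its specializations in~$Y$, followed by all
the points of~$S$ if~$o$ is among them. They form a chain, and so do the
specializations of a point of~$S$.
\end{proof}

\section{Real spectra with a long chain at the origin}\label{S:Real}

We now attach a chain of specializations to the origin of an affine line. The
outcome is a real spectrum if the chain comes from the ground field, and it is
not one if the chain is too long.

\begin{notation}
Let~$R$ be a real closed field. We put $L(R)=\Sper R[t]$, with base point~$0$.
We denote by~$\cO(R)$ the convex hull of~$\ZZ$ in~$R$, and we put
$S(R)=\Sper\cO(R)$, with base point the positive cone~$\cO(R)^+$.

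For an ordinal~$\alpha$, an \emph{$\alpha$-chain} in a pointed space is a family
$(s_\xi\mid\xi<\alpha)$ of distinct specializations of the base point such
that~$s_\zeta$ is a specialization of~$s_\xi$ whenever $\xi<\zeta$.
\end{notation}

\begin{lemma}\label{L:SR}\hfill
\begin{enumerate}[\upshape(1)]
\item The base point of~$S(R)$ is dense, and the sets $\{a>0\}$, for $a>0$
in~$\cO(R)$, form a basis of~$S(R)$.
\item For every ordinal~$\alpha$ there is a real closed field~$R$ such
that~$S(R)$ has an $\alpha$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad}~(1). Every element of~$\cO(R)^+$ is a square in~$\cO(R)$. Hence every
prime cone contains~$\cO(R)^+$. It also follows that $\{a>0\}$ is empty for
$a\leq0$, and that it increases with~$a$. Thus the subbasic open sets form a chain,
and so they form a basis.

\emph{Ad}~(2). By the Compactness Theorem, some real closed field~$R$ has
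positive infinitesimals~$\eps_\xi$, for $\xi<\alpha$, such that
$\eps_\xi<\eps_\zeta^n$ whenever $\xi<\zeta$ and $n\geq1$. The sets
\[
\fp_\xi=\{a\in\cO(R)\mid|a|^n\leq\eps_\xi\text{ for some }n\geq1\}
\]
are convex prime ideals of~$\cO(R)$. If $\xi<\zeta$, then
$\fp_\xi\subseteq\fp_\zeta$ and $\eps_\zeta\in\fp_\zeta\setminus\fp_\xi$. The prime cones
$\cO(R)^+\cup\fp_\xi$ form an $\alpha$-chain.
\end{proof}

The ring in the next lemma is a classical ``$D+M$'' construction.

\begin{lemma}\label{L:Realize}
For every real closed field~$R$, the space $L(R)\vee S(R)$ is homeomorphic to the
real spectrum of the ring $B=\cO(R)+tR[t]$.
\end{lemma}

\begin{proof}
The inclusion $B\to R[t]$ and the evaluation $B\to\cO(R)$ at~$0$ induce continuous
maps from~$L(R)$ and from~$S(R)$ to $\Sper B$. Both send the base point to
$\{f\in B\mid f(0)\geq0\}$. We obtain a continuous map
$\phi\colon L(R)\vee S(R)\to\Sper B$.

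Since $B[t^{-1}]=R[t,t^{-1}]$, the map~$\phi$ sends $L(R)\setminus\{0\}$ bijectively
onto the set of points where $t\neq0$. A support containing~$t$ contains $tR[t]$,
because $(tf)^2=t\cdot tf^2$ for $f\in R[t]$. Since $B/tR[t]\cong\cO(R)$, the
map~$\phi$ sends~$S(R)$ bijectively onto the set of points where $t=0$. Thus~$\phi$
is a bijection.

Let~$W$ be open in the wedge and let $z\in W$. We need an open subset of
$\Sper B$ whose preimage contains~$z$ and lies in~$W$.

Suppose that $z\in L(R)\setminus\{0\}$. Choose $f_1,\dots,f_n\in R[t]$, with
$n\geq1$, such that $z\in\bigcap_i\{f_i>0\}\subseteq W\cap L(R)$. The elements
$t^2f_i$ belong to~$B$, and $\bigcap_i\{t^2f_i>0\}$ is as required.

Suppose that $z\in S(R)$. By Lemma~\ref{L:SR} there is $a>0$ in~$\cO(R)$ such that
$z\in\{a>0\}\subseteq W\cap S(R)$. Then~$W$ contains the base point, so it contains
some~$I_\eps$. The element $f=a(1-t^2/\eps^2)$ belongs to~$B$. The preimage of
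$\{f>0\}$ is the union of $\{t^2<\eps^2\}\subseteq L(R)$ and $\{a>0\}\subseteq S(R)$,
which is as required.
\end{proof}

\begin{lemma}[Counting Lemma]\label{L:Count}
Let~$R$ be a real closed field, put $\nu=(2^{\card R})^+$, and let~$S$ be a
pointed space with a $\nu$-chain. Then $L(R)\vee S$ is not homeomorphic to any
subspace of a real spectrum.
\end{lemma}

\begin{proof}
Suppose that $L(R)\vee S$ is a subspace of $\Sper B$ for some ring~$B$. Denote the
base point by~$o$, and let $(s_\xi\mid\xi<\nu)$ be a $\nu$-chain in~$S$. The
supports of the~$s_\xi$ are strictly increasing, so we may choose squares
\[
g_\xi\in\supp s_{\xi+1}\setminus\supp s_\xi\qquad(\xi<\nu).
\]
We have $g_\xi(s_\xi)>0$, and $g_\xi(s_\zeta)=0<g_\zeta(s_\zeta)$ for $\xi<\zeta$. Every
open set containing a point of the chain contains~$o$. Therefore
\begin{equation}\label{Eq:ato}
0<g_\xi(o)<g_\zeta(o)\qquad\text{whenever }\xi<\zeta<\nu.
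\end{equation}

\setcounter{claim}{0}
\begin{claim}\label{Cl:ab}
Let $\eps>0$ in~$R$, and denote by~$p$ and~$q$ the points $-\eps$ and~$\eps$
of~$I_\eps$. There are nonnegative $a_\eps,b_\eps\in B^\sharp$ such that
$a_\eps(p)=0$, $b_\eps(q)=0$, and $a_\eps\vee b_\eps>0$ on~$I_\eps$.
\end{claim}

\begin{proof}[Proof of Claim]
The points~$p$ and~$q$ are closed in~$L(R)$. As~$p$ is not a specialization
of~$q$, there is $h\in B$ with $h(p)>0\geq h(q)$. Put $b_\eps=h\vee0$. No point~$z$
of the compact set $Z=I_\eps\setminus\{h>0\}$ is a specialization of~$p$, so there
is $f_z\in B$ with $f_z(z)>0\geq f_z(p)$. Finitely many of the sets $\{f_z>0\}$
cover~$Z$. Let~$a_\eps$ be the supremum of~$0$ and the corresponding
elements~$f_z$.
\end{proof}

Fix such elements for every~$\eps$, and put
\[
F_{\xi,\eps}=g_\xi a_\eps-g_0b_\eps\in B^\sharp.
\]
Let $z_\xi(\eps)$ be a point of~$I_\eps$ at which $F_{\xi,\eps}$ vanishes, if there
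is one, and leave it undefined otherwise. Each~$z_\xi$ is a partial map from~$R$
to~$L(R)$. Since $\card L(R)\leq2^{\card R}$, there are at most $2^{\card R}$ such
maps. Hence there are $\xi<\zeta<\nu$ with $z_\xi=z_\zeta$.

By~\eqref{Eq:ato}, the open set
\[
U=\{g_0>0\}\cap\{g_\xi>0\}\cap\{g_\xi<g_\zeta\}
\]
contains~$o$. Thus it contains some~$I_\eps$. Let~$p$ and~$q$ be the endpoints of
this interval. By Claim~\ref{Cl:ab}, $b_\eps(p)>0$ and $a_\eps(q)>0$, whence
\[
F_{\xi,\eps}(p)=-g_0(p)b_\eps(p)<0
\quad\text{and}\quad
F_{\xi,\eps}(q)=g_\xi(q)a_\eps(q)>0.
\]
As~$I_\eps$ is connected, $F_{\xi,\eps}$ vanishes somewhere on it. So the point
$z=z_\xi(\eps)=z_\zeta(\eps)$ is defined, and
\[
g_\xi(z)a_\eps(z)=g_0(z)b_\eps(z)=g_\zeta(z)a_\eps(z).
\]
If $a_\eps(z)=0$, then $b_\eps(z)=0$ because $g_0(z)>0$, contrary to
Claim~\ref{Cl:ab}. Therefore $a_\eps(z)\neq0$, and so $g_\xi(z)=g_\zeta(z)$. This
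contradicts $z\in U$.
\end{proof}

The main theorem of the paper now follows by comparing two ground fields.

\begin{theorem}\label{T:Real}
For every set~$\Sigma$ of monadic sentences there are completely normal spectral
spaces~$X$ and~$X'$ such that
\begin{enumerate}[\upshape(1)]
\item $X$ and~$X'$ satisfy the same members of~$\Sigma$;
\item $X$ is the real spectrum of a commutative unital ring;
\item $X'$ is not homeomorphic to any subspace of a real spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
Let~$T$ and~$\tau$ be given by Lemma~\ref{L:Comp}. For $e\in T$, let~$\Lambda_e$ be
the class of all ordinals~$\alpha$ for which there is a real closed field~$R$ such
that $\tau(S(R))=e$ and~$S(R)$ has an $\alpha$-chain. By Lemma~\ref{L:SR}, every
ordinal belongs to some~$\Lambda_e$. Since~$T$ is a set, some~$\Lambda_e$ is
unbounded.

Choose~$R$ with $\tau(S(R))=e$. Then choose~$R'$ with $\tau(S(R'))=e$ such
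that~$S(R')$ has a $(2^{\card R})^+$-chain. Put
\[
X=L(R)\vee S(R)\qquad\text{and}\qquad X'=L(R)\vee S(R').
\]
By Lemmas~\ref{L:Spectral} and~\ref{L:SR}, both spaces are completely normal and
spectral. Statements (1), (2), and~(3) follow from Lemmas~\ref{L:Comp},
\ref{L:Realize}, and~\ref{L:Count}, respectively.
\end{proof}

\begin{corollary}\label{C:Real}
Let~$\mathcal{C}$ be a class of spaces that contains all real spectra and whose
members are all homeomorphic to subspaces of real spectra. Then~$\mathcal{C}$ is
not defined by any set of monadic sentences, even relative to the class of all
completely normal spectral spaces.
\end{corollary}

This applies both to the class of real spectra and to the class of their
spectral subspaces, which is the one considered by Mellor and
Tressl~\cite{MT}.

\section{MV-spectra and chains in $\Pow(\omega)/\fin$}\label{S:Chain}

For $\ell$-groups, the values at closed points are real numbers. A convergent
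sequence can therefore replace the line of Section~\ref{S:Real}, and the
admissible chains can be determined exactly.

\begin{notation}\label{N:DNC}
Let~$N$ be an infinite set and let~$C$ be a chain. Adjoin to~$C$ a new least
element~$0$ and a new greatest element~$1$. We denote by $D(N,C)$ the set of all
pairs $(A,e)$ such that
\begin{itemize}
\item either~$A$ is a finite subset of~$N$ and $e=0$,
\item or~$A$ is a cofinite subset of~$N$ and $e\in C\cup\{1\}$.
\end{itemize}
Ordered componentwise, it is a bounded distributive lattice. For $x=(A,e)$ we put
$\pt x=A$ and $\lev x=e$. For $n\in N$ we put $P_n=\{x\mid n\notin\pt x\}$. This
ideal is maximal, because $(\{n\},0)$ is a complemented atom.
\end{notation}

The first lemma is stated in the generality needed for Section~\ref{S:Semi}.

\begin{lemma}\label{L:Values}
Let $(G,u,s)$ be a representation of a bounded distributive lattice~$D$. Let
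$\pi\colon D\to D(N,C)$ be a $0,1$-lattice homomorphism such that each
$\pi^{-1}[P_n]$ is a maximal ideal, and denote by~$g(n)$ the value of $g\in G$ at
that ideal.
\begin{enumerate}[\upshape(1)]
\item $g(n)\neq0$ iff $n\in\pt\pi s(g)$. For rational~$q$, we have $g(n)>q$ iff
$n\in\pt\pi s\bigl((g-qu)^+\bigr)$.
\item If $g,h\in G^+$ and $\lev\pi s(g)<\lev\pi s(h)$, then for every positive
integer~$m$, the inequality $mg(n)\leq h(n)$ holds for almost all~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(1) follows from the definition of the values. For~(2), write
$\ell=\lev\pi s$. The elements $(mg-h)^+$ and $(h-mg)^+$ have meet zero and~$\ell$
takes its values in a chain, so~$\ell$ vanishes on one of them. From
$h\leq mg+(h-mg)^+$ and $\ell(g)<\ell(h)$ it follows that~$\ell$ does not vanish on
the second one. Hence $\pt\pi s\bigl((mg-h)^+\bigr)$ is finite, and~(1) applies.
\end{proof}

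\begin{lemma}\label{L:Build}
Let~$N$ be countably infinite. Let $g_c\colon N\to\QQ$, for $c\in C$, be strictly
positive functions, and let~$g_1$ be the constant function~$1$. Suppose that
$g_c/g_d$ tends to~$0$ along the cofinite filter whenever $c<d$ in $C\cup\{1\}$.
Let~$G$ consist of all functions $N\to\QQ$ that agree almost everywhere with a
finite rational linear combination of the~$g_e$.

Then~$G$ is an Archimedean $\ell$-group with order-unit~$g_1$. It represents
$D(N,C)$ \emph{via}
\[
s(g)=\bigl(\{n\in N\mid g(n)\neq0\},\,e(g)\bigr),
\]
where~$e(g)$ is the largest index with a nonzero coefficient in~$g$, or~$0$ if
there is none.
\end{lemma}

\begin{proof}
A nontrivial linear combination, divided by its term of largest index, tends
to~$1$. So the coefficients of $g\in G$ are uniquely determined, the sign of~$g$
is almost constant, and $g/g_{e(g)}$ has a nonzero limit if $e(g)\neq0$. It follows
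that~$G$ is an $\ell$-subgroup of~$\QQ^N$ consisting of bounded functions. It also
follows that $|g|\leq m|h|$ for some~$m$ iff $s(g)\leq s(h)$. Finite modifications
of~$0$ and of the~$g_e$ show that~$s$ is surjective.
\end{proof}

\begin{theorem}\label{T:Chain}
The following are equivalent, for any chain~$C$:
\begin{enumerate}[\upshape(i)]
\item the Stone dual of $D(\omega,C)$ is the spectrum of an MV-algebra;
\item it is the spectrum of a semisimple MV-algebra;
\item $C$ embeds into $\Pow(\omega)/\fin$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). Let $(G,u,s)$ be a representation. For $c\in C$, choose
$g_c\in G^+$ with $s(g_c)=(\omega,c)$. We apply Lemma~\ref{L:Values} with~$\pi$ the
identity. All values $g_c(n)$ are strictly positive, and for $c<d$ in~$C$,
\begin{equation}\label{Eq:double}
2g_c(n)\leq g_d(n)\leq1\qquad\text{for almost all }n.
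\end{equation}
Put $A_c=\{(n,k)\in\omega^2\mid2^{-k}\leq g_c(n)\}$. Every column of~$A_c$ is
cofinite. Hence, for $c<d$, the finitely many exceptions to~\eqref{Eq:double}
contribute only finitely many elements to $A_c\setminus A_d$, and the other
columns contribute none. If~$n$ is not exceptional, let~$k$ be least with
$2^{-k}\leq g_d(n)$. Then $g_d(n)<2^{1-k}$, so $(n,k)\in A_d\setminus A_c$. Therefore
$A_c\subset^*A_d$.

(iii)$\Rightarrow$(ii). Let the sets $A_c\subseteq\omega$ witness~(iii). Replacing
each~$A_c$ by $\{2n\mid n\in A_c\}$, we may assume that their complements are
infinite. Put
\[
g_c(n)=2^{-\card\{k<n\,\mid\,k\notin A_c\}}.
\]
Each~$g_c$ tends to~$0$, and $A_c\subset^*A_d$ implies that $g_c/g_d$ tends to~$0$.
Apply Lemma~\ref{L:Build}.
\end{proof}

For an ordinal~$\alpha$, the Stone dual $X(\alpha)$ of $D(\omega,\alpha)$ is easy to
describe. It is the disjoint union of~$\omega$ and $\alpha+1$. Its open sets are
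the subsets of~$\omega$, together with the unions of a cofinite subset of~$\omega$
and a nonempty initial segment of $\alpha+1$.

\begin{corollary}\label{C:Indep}\hfill
\begin{enumerate}[\upshape(1)]
\item The statement ``$X(\omega_2)$ is an MV-spectrum'' is independent of ZFC, and
also of ZFC${}+\neg$CH.
\item Let $\alpha=\fc^+$. Then $X(\alpha)$ is not an MV-spectrum, but the same lattice
$D(\omega,\alpha)$ has a representation in some ccc forcing extension.
\end{enumerate}
\end{corollary}

\begin{proof}
If functions $\omega\to\omega$ form a chain under strict eventual domination, then
their subgraphs form a chain under~$\subset^*$.

\emph{Ad}~(1). Under MA${}+\neg$CH, any~$\aleph_1$ functions are eventually
dominated by a single one (see~\cite{Jech}). Hence~$\omega_2$ embeds into
$\Pow(\omega)/\fin$. Under CH it does not, for reasons of cardinality. By a theorem
of Kunen~\cite{Kunen}, it also does not after~$\aleph_2$ Cohen reals are added to
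a model of CH. Apply Theorem~\ref{T:Chain}.

\emph{Ad}~(2). The ordinal~$\alpha$ is too large to embed into
$\Pow(\omega)/\fin$. A finite support iteration of Hechler forcing of
length~$\alpha$ is ccc, and it adds an $\alpha$-sequence of functions each of which
eventually dominates the earlier ones. The definition of $D(\omega,\alpha)$ is
absolute. Apply Theorem~\ref{T:Chain}.
\end{proof}

Thus no property of lattices that is invariant under ccc forcing can be proved,
in ZFC, to characterize the duals of MV-spectra.

\begin{remark}\label{R:Finitary}
Monadic sentences that are finitary and have no cardinality predicates cannot
define the MV-spectra. This can be read off a variant of an example
from~\cite{MV1}. Let $C=\{*\}$ be a singleton. By Lemma~\ref{L:Build},
$D(\omega,C)$ has a representation. If~$N$ is uncountable, then $D(N,C)$ has none.
Indeed, by Lemma~\ref{L:Values}, a positive~$g$ with $s(g)=(N,*)$ would have
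strictly positive values, only finitely many of which exceed any given~$1/m$. On
the other hand, the dual space consists of~$N$ and two further points. Its
finitary monadic theory reduces to the first-order theory of~$\Pow(N)$ with a
predicate for the finite sets, which is well known to be the same for all
infinite~$N$.
\end{remark}

\section{Semisimple MV-algebras of dimension one}\label{S:Semi}

We recall the terminology of~\cite{NonElt}. The objects of the category
$\Powi(\kappa)$ are the subsets of~$\kappa$, and its arrows are the one-to-one maps.
A pair $(\mathcal{C}_0,\mathcal{C}_1)$ of classes of lattices is
\emph{anti-elementary} if there are arbitrarily large regular cardinals~$\lambda$,
each with a cardinal $\kappa>\lambda$ and a functor~$\Gamma$ on $\Powi(\kappa)$
preserving $\lambda$-directed colimits, such that $\Gamma(\lambda)\in\mathcal{C}_0$
and $\Gamma(\kappa)\notin\mathcal{C}_1$. By \cite[Proposition~4.5]{NonElt}, such a
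functor sends the inclusion $\lambda\subseteq\kappa$ to an
$\scL_{\infty\lambda}$-elementary embedding.

Throughout this section, $\lambda$ is a regular cardinal with $\lambda\geq\fc$.

\subsection{The lattices $\Gamma(\Omega)$}
Put
\[
F=\{(m,n)\in\omega^2\mid n=m\text{ or }n=m+1\},
\]
and denote by $p_1,p_2\colon F\to\omega$ the two projections. They are surjective
and finite-to-one. Put $K=D(\omega,\{*\})$ and $M=D(F,\{*\})$. For $i\in\{1,2\}$, the
rule
\[
(A,e)^i=(p_i^{-1}[A],e)
\]
defines a $0,1$-lattice embedding of~$K$ into~$M$. We identify $0$ and~$1$ with
the bounds of~$K$ and of~$M$.

\begin{definition}\label{D:Gamma}
Let~$\Omega$ be a set. Consider families~$x$ consisting of an entry
$x_\es\in\{0,1\}$, entries $x_\xi\in K$ for $\xi\in\Omega$, and entries
$x_{\xi\eta}\in M$ for ordered pairs $(\xi,\eta)$ of distinct elements of~$\Omega$. A
subset~$S$ of~$\Omega$ \emph{supports}~$x$ if
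\begin{equation}\label{Eq:Supp}
\begin{aligned}
x_\xi&=x_\es&&\text{whenever }\xi\notin S,\\
x_{\xi\eta}&=(x_\xi)^1&&\text{whenever }\eta\notin S,\\
x_{\xi\eta}&=(x_\eta)^2&&\text{whenever }\xi\notin S.
\end{aligned}
\end{equation}
We denote by $\Gamma(\Omega)$ the lattice, under the componentwise order, of all
such families that have only finitely many distinct entries and are supported by
a $\lambda$-small set.
\end{definition}

Every superset of a supporting set is supporting. For $S\subseteq\Omega$, each
element of $\Gamma(S)$ has a unique extension to an element of $\Gamma(\Omega)$
supported by~$S$, given by~\eqref{Eq:Supp}. Hence each one-to-one map
$\Omega\to\Omega'$ induces a $0,1$-lattice embedding
$\Gamma(\Omega)\to\Gamma(\Omega')$, and~$\Gamma$ is a functor. It preserves
$\lambda$-directed colimits, because every element has a $\lambda$-small supporting
set.

\begin{lemma}\label{L:Dim}
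If $\Omega\neq\es$, then $\Gamma(\Omega)$ has Krull dimension one.
\end{lemma}

\begin{proof}
The lattices~$K$ and~$M$ have dimension one, and~$K$ is a quotient of
$\Gamma(\Omega)$. Consider finitely many elements of $\Gamma(\Omega)$, all supported
by a $\lambda$-small set~$S$. Partition~$S$, and the set of pairs from~$S$, into
finitely many blocks on which those elements are constant. The elements
supported by~$S$ and constant on the blocks form a sublattice isomorphic to a
finite product of copies of $\{0,1\}$, $K$, and~$M$. This sublattice has dimension
at most one. A chain of three prime ideals of $\Gamma(\Omega)$ would restrict to
a chain of three prime ideals of such a sublattice.
\end{proof}

\subsection{Representing $\Gamma(\lambda)$}
Let~$A$ be the $\ell$-group given by Lemma~\ref{L:Build} for the single function
$k\mapsto2^{-k}$ on~$\omega$. For $i\in\{1,2\}$, let~$A^i$ be the one given for the
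function $2^{-p_i}$ on~$F$. Thus~$A$ represents~$K$, and each of $A^1$ and~$A^2$
represents~$M$. For $a\in A$ we have
\begin{equation}\label{Eq:Compat}
a\circ p_i\in A^i\qquad\text{and}\qquad s(a\circ p_i)=s(a)^i.
\end{equation}
Each pair of indices must be served by just one of the groups $A^1$ and~$A^2$. We
let the smaller index decide.

\begin{lemma}\label{L:Small}
The lattice $\Gamma(\lambda)$ is represented by an Archimedean $\ell$-group with
order-unit.
\end{lemma}

\begin{proof}
Let~$G$ consist of all families~$g$, with finitely many distinct entries, such that
\[
g_\es\in\QQ,\qquad g_\xi\in A,\qquad
g_{\xi\eta}\in
\begin{cases}A^1&\text{if }\xi<\eta,\\ A^2&\text{if }\eta<\xi,\end{cases}
\]
and such that, for some ordinal $\gamma<\lambda$,
\begin{equation}\label{Eq:GSupp}
\begin{aligned}
g_\xi&\text{ is constant with value }g_\es&&\text{whenever }\xi\geq\gamma,\\
g_{\xi\eta}&=g_\xi\circ p_1&&\text{whenever }\eta\geq\gamma,\\
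g_{\xi\eta}&=g_\eta\circ p_2&&\text{whenever }\xi\geq\gamma.
\end{aligned}
\end{equation}
The last two rules always produce an element of the prescribed group. Indeed,
if exactly one index is at least~$\gamma$, then the other one is the smaller, and
\eqref{Eq:Compat} applies. If both are, then both rules give the same constant
function.

If~$\gamma$ satisfies~\eqref{Eq:GSupp}, then so does every larger ordinal
below~$\lambda$. So~$G$ is an $\ell$-subgroup of a power of~$\QQ$, and thus it is
Archimedean. Each of its elements is bounded, so the constant~$1$ is an
order-unit.

Define~$s$ on~$G$ entry by entry, with $s(g_\es)=1$ iff $g_\es\neq0$.
By~\eqref{Eq:Compat} and~\eqref{Eq:GSupp}, the family $s(g)$ is supported
by~$\gamma$, so it belongs to $\Gamma(\lambda)$. For $g,h\in G$ there are only
finitely many distinct pairs of corresponding entries. Hence $s(g)\leq s(h)$ iff
$|g|\leq m|h|$ for some~$m$.

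Finally, let $x\in\Gamma(\lambda)$. Since~$\lambda$ is regular, $x$ is supported by
some ordinal $\gamma<\lambda$. Fix a right inverse of~$s$ for each of $\QQ$, $A$,
$A^1$, $A^2$. Use them to lift~$x_\es$ and the entries of~$x$ whose indices all lie
below~$\gamma$, and define the remaining entries by~\eqref{Eq:GSupp}. This gives
$g\in G$ with $s(g)=x$.
\end{proof}

\subsection{Non-representability of $\Gamma(\lambda^+)$}

\begin{lemma}\label{L:Large}
The lattice $\Gamma(\lambda^+)$ has no representation.
\end{lemma}

\begin{proof}
Suppose that $(G,u,s)$ is one. For distinct $\xi,\eta<\lambda^+$, consider the
projection $x\mapsto x_{\xi\eta}$ onto~$M$. For $w\in F$, the family whose only
nonzero entry is $(\{w\},0)$, in position $(\xi,\eta)$, is a complemented atom of
$\Gamma(\lambda^+)$. So Lemma~\ref{L:Values} applies to this projection. We denote
the corresponding values of $g\in G$ by $g(\xi,\eta;w)$.

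For $\xi<\lambda^+$, let~$x^\xi$ be the element supported by~$\{\xi\}$ with
$x^\xi_\es=0$ and $x^\xi_\xi=(\omega,*)$. Choose $g^\xi\in G^+$ with $s(g^\xi)=x^\xi$.

\setcounter{claim}{0}
\begin{claim}\label{Cl:rate}
There are a $\lambda$-small set $S_\xi\ni\xi$ and a function
$r_\xi\colon\omega\to\RR$ such that, for all $\eta\notin S_\xi$ and all $(m,n)\in F$,
\[
g^\xi(\xi,\eta;(m,n))=r_\xi(m)\qquad\text{and}\qquad
g^\xi(\eta,\xi;(m,n))=r_\xi(n).
\]
Moreover, $r_\xi$ is strictly positive and tends to~$0$.
\end{claim}

\begin{proof}[Proof of Claim]
For rational $q\geq0$, put $y^q=s\bigl((g^\xi-qu)^+\bigr)$. Since~$\lambda$ is regular
and uncountable, some $\lambda$-small set $S_\xi\ni\xi$ supports all the~$y^q$. Put
\[
r_\xi(k)=\sup\{q\mid k\in\pt y^q_\xi\}.
\]
Let $\eta\notin S_\xi$. By Lemma~\ref{L:Values}(1) and~\eqref{Eq:Supp},
\[
g^\xi(\xi,\eta;(m,n))>q
\iff(m,n)\in\pt y^q_{\xi\eta}
\iff m\in\pt y^q_\xi.
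\]
This proves the first equation, and it shows that~$r_\xi(m)$ is finite. The
second equation is proved in the same way. Since $x^\xi_{\xi\eta}=(F,*)$, the last
statement follows from Lemma~\ref{L:Values}, applied to~$g^\xi$ and~$u$.
\end{proof}

There are only $\fc\leq\lambda$ real sequences. So there are a set
$H\subseteq\lambda^+$ of cardinality~$\lambda^+$ and a sequence~$r$ such that $r_\xi=r$
for all $\xi\in H$. Let $H_0\subseteq H$ have cardinality~$\lambda$. Choose
$\eta\in H$ outside $\bigcup_{\xi\in H_0}S_\xi$, and then choose
$\xi\in H_0\setminus S_\eta$. Thus $\eta\notin S_\xi$ and $\xi\notin S_\eta$.

By Claim~\ref{Cl:rate}, the element $h=g^\xi-g^\eta$ satisfies
\[
h(\xi,\eta;(m,n))=r(m)-r(n)\qquad\text{for all }(m,n)\in F.
\]
By Lemma~\ref{L:Values}(1), the set of pairs at which this value is nonzero is
$\pt s(h)_{\xi\eta}$, so it is either finite or cofinite in~$F$. It contains no pair
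$(m,m)$, so it is finite. Therefore $r(m)=r(m+1)$ for almost all~$m$. This is
impossible, because~$r$ is strictly positive and tends to~$0$.
\end{proof}

Lemmas~\ref{L:Dim}, \ref{L:Small}, and~\ref{L:Large} yield the following result,
with $\kappa=\lambda^+$.

\begin{theorem}\label{T:Semi}
Let~$\mathcal{C}_0$ be the class of all lattices $\Idc G$ of Krull dimension one,
where~$G$ is an Archimedean $\ell$-group with order-unit. Let~$\mathcal{C}_1$ be the
class of all lattices $\Idc G$, where~$G$ is any Abelian $\ell$-group. Then the pair
$(\mathcal{C}_0,\mathcal{C}_1)$ is anti-elementary.

More precisely, for every regular $\lambda\geq\fc$, the lattice $\Gamma(\lambda)$
belongs to~$\mathcal{C}_0$, and it has an $\scL_{\infty\lambda}$-elementary extension
$\Gamma(\lambda^+)$ of Krull dimension one that does not belong to~$\mathcal{C}_1$.
\end{theorem}

Here we have used the fact that if $\Idc G$ is bounded, then~$G$ has an
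order-unit. Every $\scL_{\infty\infty}$ sentence lies in $\scL_{\infty\lambda}$ for
all large enough~$\lambda$, so we obtain a negative answer to
\cite[Problem~9.1]{PW}.

\begin{corollary}
The class of all Stone duals of spectra of semisimple MV-algebras is
anti-elementary. In particular, it is not defined by any $\scL_{\infty\infty}$
sentence, nor by any class of $\scL_{\infty\lambda}$ sentences for a
fixed~$\lambda$.
\end{corollary}

\section{Loose ends}\label{S:Loose}

The proof of Theorem~\ref{T:Real} needs a proper class of chains, each of which
can be attached to some spectrum. For rings this is possible because the bound in
the Counting Lemma grows with the ground field. In Theorem~\ref{T:Chain} the
corresponding bound is the continuum, once and for all, so that argument does
not carry over to $\ell$-groups. We do not know whether some infinitary monadic
sentence defines the MV-spectra. A positive answer would separate the two
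spectrum problems sharply.

The spaces used in Theorem~\ref{T:Real} have infinite Krull dimension, whereas
dimension one suffices in Theorem~\ref{T:Semi}. It would be interesting to know
whether the real spectra of a given finite dimension have a monadic description.

\end{document}
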